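\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\QN}{\mathcal{QN}}
\newcommand{\rL}{\mathrm{L}}
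\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\dpr}{^{\prime\prime}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hpsi}{\widehat\psi}

\begin{document}

\title{Quasi-normalizers in free and $q$-deformed Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every free Araki--Woods factor, and more generally in every $q$-Araki--Woods factor, the quasi-normalizer of a diffuse amenable subalgebra with expectation generates an amenable von Neumann algebra. No assumption is made on the underlying representation of $\R$. The same holds in the von Neumann algebra of any biexact group with the complete metric approximation property.
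\end{abstract}

\maketitle

\section{Introduction}

Amenable von Neumann algebras are well understood since the work of Connes \cite{Co76}. A basic question about a nonamenable factor is whether it can be assembled from an amenable subalgebra and elements that normalize this subalgebra in some sense. Ozawa and Popa \cite{OP10} showed that free group factors are \emph{strongly solid}: the normalizer of a diffuse amenable subalgebra always generates an amenable algebra. Boutonnet, Houdayer and Vaes \cite{BHV18} proved the same for subalgebras with expectation in the free Araki--Woods factors of Shlyakhtenko \cite{Sh97}. To do so, they had to treat partial isometries normalizing a corner of the subalgebra. These generate the \emph{stable normalizer}.

In this paper we allow all symmetries of finite index. The \emph{quasi-normalizer} of $Q \subset M$ is the $*$-algebra
$$\QN_M(Q) = \Bigl\{x \in M \Bigm| Qx \subset \sum_{j=1}^m y_jQ \text{ and } xQ \subset \sum_{j=1}^m Qz_j \text{ for some } y_j,z_j \in M\Bigr\}.$$
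It contains the relative commutant and the normalizer. The von Neumann algebra it generates contains the stable normalizer and is in general larger.

\begin{definition}
A $\sigma$-finite von Neumann algebra $M$ is \emph{quasi-strongly solid} if $\QN_M(Q)\dpr$ is amenable whenever $Q \subset M$ is a diffuse amenable von Neumann subalgebra with expectation.
\end{definition}

The results of \cite{BHV18} have been extended in two directions. The first concerns Hiai's $q$-deformations \cite{Hi03} of the free Araki--Woods factors. After work of Ding--Peterson \cite{DP23} and Ding--Tan \cite{DT25}, Isono \cite{Is26} proved that stable normalizers of diffuse amenable subalgebras with expectation are amenable in all $q$-Araki--Woods factors.

The second direction relies on the random matrix solution of the Peterson--Thom conjecture \cite{Ha22,BC22,BC23}. Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK23} deduced from it that quasi-normalizers, and much weaker normalizers as well, preserve amenability of diffuse subalgebras of free group factors. With Nelson \cite{HJKN24}, they obtained the same for the free Araki--Woods factors of representations contained in a multiple of the regular representation. Their criterion requires that the Pinsker algebras of the continuous core be amenable. This fails, for instance, for the almost periodic factors of type ${\rm III_1}$, whose cores are not solid.

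We control quasi-normalizers for all representations and all $q$. The case $q=0$ is that of the free Araki--Woods factors.

\begin{mainthm}
Let $-1<q<1$ and let $U : \R \curvearrowright H_\R$ be any orthogonal representation with $\dim H_\R \geq 2$. Then the $q$-Araki--Woods factor $\Gamma_q(H_\R,U)\dpr$ is quasi-strongly solid.
\end{mainthm}

The proof also shows that $\rL(\Gamma)$ is quasi-strongly solid for every biexact group $\Gamma$ with the complete metric approximation property (CMAP); see Corollary \ref{cor.AO}. This answers the question of \cite[Remark 3.10]{BHV18} for all the groups considered there. The case of free groups was settled in \cite{HJK23}.

The strongest statement one could hope for would allow one-sided quasi-normalizers, and would imply the Peterson--Thom property for all free Araki--Woods factors. We do not prove this. In Section \ref{sec.remarks} we show that its natural counterpart in the continuous core is false.

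The weak compactness arguments of \cite{OP10,BHV18} use that $Q$ and a single normalizing element generate an amenable algebra. For a quasi-normalizing element this is not known beforehand, so we proceed differently. Put $P=\QN_M(Q)\dpr$ and let $P_1=\langle P,e\rangle$ be the basic construction of $Q\subset P$. Denote by $\cB$ the von Neumann algebra generated by the left and right actions of $P$ on $\rL^2(P_1)$.

As in \cite{OP10}, CMAP provides normal maps on $P \ovt P'$ that approximate this bimodule. We observe that in the limit they form a normal conditional expectation onto $\cB$. Hence the whole standard form $\rL^2(\cB)$ embeds into an ultrapower of $\rL^2(P)\ot\rL^2(P)$. Compressing the nuclear ${\rm C}^*$-algebra of left creation operators to this subspace gives a completely positive map with values in $P_1\cap\cB$. Finally, quasi-regularity of $Q \subset P$ implies that $P_1\cap\cB=P$, and the amenability of $P$ follows. The argument takes place directly in type ${\rm III}$ and uses neither continuous cores nor random matrices.

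The use of a nuclear boundary algebra goes back to Ozawa \cite{Oz04}, and its combination with weak compactness to Popa and Vaes \cite{PV14}. Length projections were used in place of compact operators on $q$-Fock spaces in \cite{Is26}.

\section{Preliminaries}

\subsection{Background on von Neumann algebras}

Inner products are linear in the first variable. We denote by $\rL^2(M)$ the standard form of $M$ and by $J$ its conjugation. For $b\in M$ and $\eta \in \rL^2(M)$, we write $b\op=Jb^*J$ and $\eta b=b\op\eta$. The vector of the positive cone implementing $\omega\in M_*^+$ is written $\omega^{1/2}$. If $\Phi:N\to B$ is a faithful normal conditional expectation, then $\omega^{1/2}\mapsto(\omega\circ\Phi)^{1/2}$ extends to a $B$-bimodular isometry $\rL^2(B)\to\rL^2(N)$. An inclusion is \emph{with expectation} if such a $\Phi$ exists. We refer to \cite{Ta03} for modular theory.

We use the following properties of an amenable (that is, injective) von Neumann algebra $N\subset\rB(H)$; see \cite{Co76,El78,BO08}. The commutant $N'$ is amenable. The product map $N\odot N'\to\rB(H)$ is contractive for the minimal tensor norm. For every $T\in\rB(H)$, the weakly closed convex hull of $\{u^*Tu\mid u\in\cU(N)\}$ meets $N'$; this is Schwartz's property P. Recall also that the bidual of a nuclear ${\rm C}^*$-algebra is amenable.

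We say that $M$ has CMAP if there is a net of normal finite rank complete contractions $M\to M$ converging to the identity pointwise $\sigma$-weakly. This property passes to subalgebras with expectation.

Let $\cU$ be an ultrafilter and $N$ a von Neumann algebra. Bounded families in $N$ act on the Hilbert space ultrapower $\rL^2(N)_\cU$. Let $\cW$ be the von Neumann algebra they generate. By Raynaud's theorem \cite[Section 1]{Ra02}, the predual of $\cW$ is $(N_*)_\cU$. Moreover, $\rL^2(N)_\cU$ is the standard form of $\cW$, with conjugation and positive cone given by the ultrapowers of those of $N$.

\subsection{The basic construction}\label{sec.basic}

Let $Q\subset P$ be $\sigma$-finite, with a faithful normal conditional expectation $\rE:P\to Q$. Let $\psi=\psi\circ\rE$ be a faithful normal state on $P$, with vector $\Omega=\psi^{1/2}$ and modular operator $\Delta$. Let $e$ be the projection of $\rL^2(P)$ onto $\rL^2(Q)$ and put
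$$P_1=\langle P,e\rangle=(JQJ)'\subset\rB(\rL^2(P)).$$
The dual weight $\hpsi$ on $P_1$ is faithful, normal and semifinite. It satisfies $\hpsi(xey)=\psi(xy)$ for $x,y\in P$, and its modular group is $\sigma_s=\Ad\Delta^{is}$; see \cite[Section 2]{ILP98}. Let $\Lambda:\mathfrak n_{\hpsi}\to K:=\rL^2(P_1)$ be its GNS map and put $\kappa=\Lambda(e)$. Then $P\kappa P$ is total in $K$.

For analytic $b\in P$, we have $\Lambda(t)b=\Lambda(t\sigma_{-i/2}(b))$ and $\Omega b=\sigma_{-i/2}(b)\Omega$. Moreover, $e$ is in the centralizer of $\hpsi$, and $\hpsi(eTe)=\langle T\Omega,\Omega\rangle$ for $T\in P_1$. It follows, first for analytic $b$ and then by continuity, that
\begin{equation}\label{eq.coef}
\langle T\Lambda(t)b,\kappa\rangle=\langle Tt(\Omega b),\Omega\rangle
\qquad\text{and}\qquad \kappa be=\kappa\rE(b)
\end{equation}
for all $T\in P_1$, $t\in\mathfrak n_{\hpsi}$ and $b\in P$.

Put $\cD=P\odot P'$. Define the $*$-representation
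$$\varrho:\cD\to\rB(K),\qquad \varrho(a\ot b\op)\eta=a\eta b,$$
and put $\cB=\varrho(\cD)\dpr$. We view $P_1$ as acting on $K$ on the left, so that $P\subset P_1\cap\cB$.

\subsection{$q$-Araki--Woods factors}

Fix $-1<q<1$. The $q$-Fock space $\cF_q(H)$ over a Hilbert space $H$ is the completion of $\bigoplus_{n\geq0}H^{\odot n}$ for the inner product
$$\langle\xi_1\ot\cdots\ot\xi_n,\eta_1\ot\cdots\ot\eta_m\rangle=\delta_{n,m}\sum_{\pi\in S_n}q^{\mathrm{inv}(\pi)}\prod_k\langle\xi_k,\eta_{\pi(k)}\rangle.$$
Let $\sN$ be the number operator and put $F_n=1_{[0,n]}(\sN)$. The left and right creation operators $\ell(\xi)$ and $r(\eta)$ are bounded and satisfy
\begin{equation}\label{eq.CCR}
\begin{gathered}
\ell(\xi)^*\ell(\eta)-q\,\ell(\eta)\ell(\xi)^*=\langle\eta,\xi\rangle1,\\
[\ell(\xi),r(\eta)]=0,\qquad[\ell(\xi)^*,r(\eta)]=\langle\eta,\xi\rangle q^{\sN}.
\end{gathered}
\end{equation}

Given $U:\R\curvearrowright H_\R$, let $H$ be the complexification of $H_\R$, with conjugation $I$. Write $U_t=A^{it}$ and put $K_\R=(2/(1+A^{-1}))^{1/2}H_\R$. Following \cite{Sh97,Hi03}, set
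$$\Gamma_q(H_\R,U)\dpr=\{W(\xi)\mid\xi\in K_\R\}\dpr,\qquad W(\xi)=\ell(\xi)+\ell(\xi)^*.$$
The vacuum vector is cyclic and separating, so $\cF_q(H)$ is the standard form. The commutant is generated by the operators $r(I\xi)+r(I\xi)^*$ with $\xi\in K_\R$.

We need two further results.
\begin{itemize}
\item $\Gamma_q(H_\R,U)\dpr$ has CMAP. This is due to Houdayer--Ricard \cite{HR11} for $q=0$ and to Avsec--Brannan--Wasilewski \cite{ABW18} in general. The nonseparable case follows by taking expectations onto separable subrepresentations.
\item If $2\leq\dim L<\infty$, the ${\rm C}^*$-algebra generated by the left creation operators on $\cF_q(L)$ is isomorphic to the Cuntz--Toeplitz algebra, and is therefore nuclear. This is Kuzmin's theorem \cite{Ku23}.
\end{itemize}

\section{Quasi-normalizers in $\sigma$-finite von Neumann algebras}

In Sections \ref{sec.prop} and \ref{sec.WC}, we keep the notation of Section \ref{sec.basic}.

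\subsection{Properties of quasi-regular inclusions}\label{sec.prop}

Put $\cR=Q'\cap P_1=Q'\cap(JQJ)'$. As in \cite{ILP98}, we call $Q\subset P$ \emph{discrete} if the restriction of $\hpsi$ to $\cR$ is semifinite.

\begin{lem}\label{lem.discrete}
If $Q$ is amenable and $\QN_P(Q)\dpr=P$, then $Q\subset P$ is discrete.
\end{lem}

\begin{proof}
Let $x\in\QN_P(Q)$. Take a row $y=(y_1,\dots,y_m)$ over $P$ with $Qx\subset yQ^m$, where $Q^m$ is the space of columns over $Q$. Consider the linear map
$$Q\to Q^m/\{c\mid yc=0\}$$
that sends $b$ to the class of any $c$ with $bx=yc$. It has closed graph. So there is $C>0$ such that for every $u\in\cU(Q)$, we can write $ux=yc$ with $\|c\|\leq C$. Since $e$ commutes with $Q$, we get
$$uxex^*u^*\leq h:=C^2\sum_jy_jey_j^*.$$
Thus $xex^*\leq u^*hu$ for all $u\in\cU(Q)$. Also, $\hpsi(u^*hu)=C^2\psi(u^*yy^*u)\leq C^2\|y\|^2$.

By property P, the weakly closed convex hull of the operators $u^*hu$ contains an element $d\in\cR$. We have $d\geq xex^*$, and $\hpsi(d)<\infty$ by lower semicontinuity. In particular, the support of $d$ fixes $x\Omega$. The vectors $x\Omega$ with $x\in\QN_P(Q)$ are dense in $\rL^2(P)$. Hence the supports of the positive elements of finite weight in $\cR$ have supremum $1$.
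\end{proof}

\begin{lem}\label{lem.intersection}
If $Q\subset P$ is discrete, then $P_1\cap\cB=P$.
\end{lem}

\begin{proof}
The algebra $\cR$ is globally invariant under $\sigma$ and under $t\mapsto JtJ$. So $\sigma$ restricts to the modular group of $\hpsi|_\cR$. The formula $\psi'(t)=\hpsi(JtJ)$ defines a faithful normal semifinite weight on $\cR$. It is $\sigma$-invariant because $J$ commutes with $\Delta^{is}$. By \cite[Theorem 5.12]{PT73}, $\psi'=\hpsi(h\,\cdot\,)$ for a positive operator $h$ affiliated with the centralizer of $\hpsi|_\cR$. Hence the $\sigma$-invariant weight $\chi=\hpsi|_\cR+\psi'$ is semifinite.

Choose a bounded net $t_k^0\in\mathfrak n_\chi$ converging $\sigma$-weakly to $1$, and put
$$t_k=\pi^{-1/2}\int_\R\exp(-s^2)\,\sigma_s(t^0_k)\,ds,\qquad t_k'=J\sigma_{i/2}(t_k)J.$$
Each $t_k$ is entire. For every $z\in\C$, we have $\sigma_z(t_k)\in\mathfrak n_\chi$ and $\sigma_z(t_k)\to1$ $\sigma$-weakly. Therefore $t_k$ and $t_k'$ both belong to $\mathfrak n_{\hpsi}$ and both converge $\sigma$-weakly to $1$.

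Recall that $\Omega b=\Delta^{1/2}b\Omega$ and $Ja\Omega=\Delta^{1/2}a^*\Omega$ for $a,b\in P$. We obtain
\begin{align*}
\langle a\Omega,t_k'(\Omega b^*)\rangle&=\langle\sigma_{i/2}(t_k)b\Omega,\Delta^{1/2}a^*\Omega\rangle\\
&=\langle t_k\Delta^{1/2}b\Omega,a^*\Omega\rangle=\langle at_k(\Omega b),\Omega\rangle.
\end{align*}
By \eqref{eq.coef}, this says that
\begin{equation}\label{eq.adjoint}
\langle X\kappa,\Lambda(t_k')\rangle=\langle X\Lambda(t_k),\kappa\rangle
\end{equation}
for $X=\varrho(a\ot b\op)$. By linearity and weak continuity, \eqref{eq.adjoint} holds for all $X\in\cB$.

Now let $S\in P_1\cap\cB$ and $a_1,a_2,b\in P$. Put $T=a_1^*Sa_2$. The operator $X:\eta\mapsto T\eta b$ belongs to $\cB$. So \eqref{eq.adjoint} and \eqref{eq.coef} give
$$\langle T\Omega,t_k'(\Omega b^*)\rangle=\langle Tt_k(\Omega b),\Omega\rangle.$$
In the limit, $\langle b\op T\Omega,\Omega\rangle=\langle Tb\op\Omega,\Omega\rangle$. This means that $\langle[S,b\op]a_2\Omega,a_1\Omega\rangle=0$. Thus $S$, as an operator on $\rL^2(P)$, commutes with $P'$, and so $S\in P$.
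\end{proof}

\subsection{Weak compactness for the standard form}\label{sec.WC}

The algebra $P\ovt P'$ is in standard form on $\rL^2(P)\ot\rL^2(P)$. We write $\cJ$ for the conjugation $J\ot J$ and for its ultrapowers. Let $\omega$ be the vector state of $\kappa$ on $\cB$. The following result replaces \cite[Theorem 3.5]{OP10} and \cite[Proposition 3.6]{BHV18}. Note that its statement involves no normalizer.

\begin{prop}[Weak compactness]\label{prop.WC}
Assume that $Q$ is amenable and that $P$ has CMAP. Then there are an ultrafilter $\cU$ and an isometry
$$\iota:\rL^2(\cB)\to\cH:=\bigl(\rL^2(P)\ot\rL^2(P)\bigr)_\cU$$
with the following properties, where $\xi=\iota(\omega^{1/2})$.
\begin{itemize}
\item[$(1)$] $\iota\bigl(\varrho(d_1)\,\zeta\,\varrho(d_2)\bigr)=d_1\cJ d_2^*\cJ\,\iota(\zeta)$ for all $d_1,d_2\in\cD$ and $\zeta\in\rL^2(\cB)$.
\item[$(2)$] The range of $\iota$ is the closed linear span of $\cD\cJ\cD\cJ\xi$.
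\item[$(3)$] $(1\ot e)\xi=\xi$.
\end{itemize}
\end{prop}

\begin{proof}
Since $P_1=(JQJ)'$ is amenable, $\varrho$ extends to a representation of $P\ot_{\min}P'$. Let $(\theta_i)$ be a net witnessing CMAP for $P$, and let $\cU$ be a cofinal ultrafilter on its index set. As $\theta_i$ is normal and of finite rank, $\theta_i\ot\id$ maps $P\ovt P'$ into $\cD$, and
$$\Phi_i=\varrho\circ(\theta_i\ot\id):P\ovt P'\to\cB$$
is a normal complete contraction.

Let $\cW\subset\rB(\cH)$ be Raynaud's ultrapower of $P\ovt P'$. Define $\Phi:\cW\to\cB$ as the adjoint of the map $\cB_*\to\cW_*$, $\nu\mapsto(\nu\circ\Phi_i)_\cU$. On a bounded family $z=(z_i)$, it is given by the weak limit $\Phi(z)=\lim_\cU\Phi_i(z_i)$. By Kaplansky's density theorem, $\Phi$ is a normal complete contraction. Moreover, $\Phi(d)=\varrho(d)$ for the constant families $d\in\cD$.

It follows that $\Phi$ is unital and completely positive. Its multiplicative domain contains $\cD$, and hence also the von Neumann algebra $\cB_1\subset\cW$ generated by $\cD$. Furthermore, $\Phi(\cB_1)=\cB$.

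Let $f\in\cW$ be the support of $\Phi$, that is, the smallest projection with $\Phi(f)=1$. For $u\in\cU(\cB_1)$ we have $\Phi(ufu^*)=1$. Hence $f$ commutes with $\cB_1$. The map $\Phi$ is faithful on $f\cW f$ and restricts to an isomorphism $\cB_1f\to\cB$. Through this isomorphism, $\Phi$ becomes a faithful normal conditional expectation of $f\cW f$ onto $\cB$. Let
$$\iota:\rL^2(\cB)\to\rL^2(f\cW f)=f\cJ f\cJ\cH$$
be the associated $\cB$-bimodular isometry. Then (1) holds. Since $\kappa$ is cyclic for $\cB$, the central support of $\omega$ is $1$, which gives (2).

To prove (3), put $\mu_i=\omega\circ\Phi_i$. Let $\rE':P'\to JQJ$ be the expectation $b\op\mapsto\rE(b)\op$. By \eqref{eq.coef}, we have $\mu_i=\mu_i\circ(\id\ot\rE')$. Also $\|\mu_i\|\leq1$ and $\mu_i(1)\to1$. So if $\nu_i$ is the absolute value of the restriction of $\mu_i$ to $P\ovt JQJ$, then
$$\|\mu_i-\nu_i\circ(\id\ot\rE')\|\to0.$$
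The vectors $\xi_i=(\nu_i\circ(\id\ot\rE'))^{1/2}$ lie in $\rL^2(P)\ot\rL^2(Q)$. The vector $(\xi_i)_\cU$ belongs to the positive cone of $\cH$ and implements $\omega\circ\Phi$. It is therefore equal to $\xi$.
\end{proof}

\subsection{A criterion for quasi-strong solidity}

We first specify which operators will play the role of the compact operators.

\begin{df}
Let $M$ be a von Neumann algebra, $\cK$ a Hilbert space and $\cU$ an ultrafilter. A vector $\xi\in(\rL^2(M)\ot\cK)_\cU$ is \emph{diffuse} if the following two conditions hold.
\begin{itemize}
\item The functional $x\mapsto\langle(x\ot1)\xi,\xi\rangle$ is normal on $M$.
\item There are a diffuse abelian von Neumann subalgebra $A\subset M$ and a unital $*$-representation $\rho$ of $A$ on $\cK$ with $(a\ot1)\xi=(1\ot\rho(a))\xi$ for all $a\in A$.
\end{itemize}
An operator $T\in\rB(\rL^2(M))$ is \emph{negligible} if $(T\ot1)\xi=0$ for every diffuse vector $\xi$.
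\end{df}

The negligible operators form a norm closed left ideal. If $\xi$ is diffuse and $y\in M'$, then $(y\ot1)\xi$ is diffuse.

Given a diffuse vector $\xi$ and a finite partition of unity $(p_k)$ in $A$, put $\xi_k=(1\ot\rho(p_k))\xi$. Then
\begin{equation}\label{eq.partition}
(p_k\ot1)\xi_k=\xi_k\qquad\text{and}\qquad\|(T\ot1)\xi\|^2=\sum_k\|(T\ot1)\xi_k\|^2
\end{equation}
for all $T \in \rB(\rL^2(M))$. In particular, $\|(T\ot1)\xi\|\leq\max_k\|Tp_k\|\,\|\xi\|$. If $T$ has finite rank, this maximum can be made arbitrarily small because $A$ is diffuse. So compact operators are negligible.

\begin{thm}\label{thm.criterion}
Let $M$ be a $\sigma$-finite von Neumann algebra with CMAP. Suppose that there are a unital nuclear ${\rm C}^*$-algebra $\cC\subset\rB(\rL^2(M))$ and a $\sigma$-weakly dense unital $*$-subalgebra $\cY\subset M'$ such that
\begin{itemize}
\item $\cC\cap M$ is $\sigma$-weakly dense in $M$;
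\item $[c,y]$ is negligible for all $c\in\cC$ and $y\in\cY$.
\end{itemize}
Then $M$ is quasi-strongly solid.
\end{thm}

\begin{proof}
Let $Q\subset M$ be diffuse and amenable, with expectation $\rE_Q$. Since $Q$ is diffuse, it has a faithful normal state whose centralizer is diffuse \cite[Lemma 2.1]{HU16}. Composing this state with $\rE_Q$, we get a faithful normal state $\psi$ on $M$ whose centralizer contains a diffuse abelian subalgebra $A\subset Q$.

The algebra $P=\QN_M(Q)\dpr$ is globally invariant under $\sigma^\psi$. So there is a $\psi$-preserving expectation $\rE_P:M\to P$, and $P$ has CMAP. Applying $\rE_P$ to the elements $y_j,z_j$ in the definition of the quasi-normalizer shows that $\QN_M(Q)\subset\QN_P(Q)$. By Lemmas \ref{lem.discrete} and \ref{lem.intersection}, we have $P_1\cap\cB=P$.

Take $\iota$ and $\xi$ as in Proposition \ref{prop.WC}. We regard the range $\cH_0$ of $\iota$ as a subspace of $(\rL^2(M)\ot\rL^2(P))_\cU$. The compression of $x\in M$ to $\rL^2(P)$ is $\rE_P(x)$, and $\varrho(P\ot1)$ is a normal copy of $P$. So Proposition \ref{prop.WC}(1) implies that every vector of $\cH_0$ defines a normal functional on $M\ot1$. In the same way, it defines a normal functional on $M'\ot1$.

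For $a\in A$ we have $a\kappa=\kappa a$, and therefore $(a\ot1)\xi=(1\ot a\op)\xi$. Thus $\xi$ is diffuse.

\medskip
\noindent\textbf{Claim 1.} \emph{For every $c\in\cC$, the operator $\Psi(c):=\iota^*(c\ot1)\iota$ belongs to $\cB$.}

Let $y\in\cY$. For $x\in\cC\cap M$, $y_1\in M'$ and $R\in\rB(\rL^2(P))$, we have
$$([c,y]\ot1)(xy_1\ot R)\xi=(1\ot R)([cx,y]\ot1)(y_1\ot1)\xi=0.$$
Since $(y_1\ot1)\xi$ defines a normal functional on $M$, Kaplansky's density theorem extends the vanishing of the left hand side to all $x\in M$. By Proposition \ref{prop.WC}(2), $[c,y]\ot1$ vanishes on $\cH_0$. So
$$\langle(c\ot1)(y\ot1)\zeta,\zeta'\rangle=\langle(c\ot1)\zeta,(y^*\ot1)\zeta'\rangle\qquad(\zeta,\zeta'\in\cH_0).$$
As $\zeta$ and $\zeta'$ define normal functionals on $M'$, this identity extends to all $y\in M'$, and in particular to $y\in JPJ$. Also, $c\ot1$ commutes with all operators on the second tensor factor. By Proposition \ref{prop.WC}(1), $\Psi(c)$ commutes with the right action of $\varrho(\cD)$ on $\rL^2(\cB)$. This proves the claim.

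\medskip
\noindent\textbf{Claim 2.} \emph{We have $\Psi(\cC)\subset P$.}

The formula $\Theta(X\kappa)=\iota(X\omega^{1/2})$, for $X\in\cB$, defines an isometry $\Theta:K\to\cH_0$. As an operator on $K$, the element $\Psi(c) \in \cB$ equals $\Theta^*(c\ot1)\Theta$. We have $\Theta(a\kappa b)=(a\ot b\op)\xi$ for $a,b\in P$. By \eqref{eq.coef} and Proposition \ref{prop.WC}(3),
$$\Theta(a\kappa be)=(a\ot\rE(b)\op)\xi=(1\ot e)\Theta(a\kappa b).$$
So $\Theta$ intertwines the right actions of $b$ and $e$ on $K$ with $1\ot b\op$ and $1\ot e$. Hence $\Psi(c)$ commutes with the right action of $P_1$ on $K=\rL^2(P_1)$. It follows that $\Psi(c)\in P_1\cap\cB=P$, as claimed.

\medskip
We have obtained a unital completely positive map $\Psi:\cC\to P$ that agrees with $\rE_P$ on $M_0:=\cC\cap M$. Let $\widetilde\Psi:\cC^{**}\to P$ be its normal extension. Let $\pi:M_0^{**}\to M$ be the canonical normal surjection, and let $j:M\to M_0^{**}\subset\cC^{**}$ be a $*$-homomorphism with $\pi\circ j=\id$. On $M_0^{**}$ we have $\widetilde\Psi=\rE_P\circ\pi$, so $\widetilde\Psi\circ j=\rE_P$.

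Since $\cC^{**}$ is injective, $j|_P$ extends to a complete contraction $\rB(\rL^2(P))\to\cC^{**}$. Its composition with $\widetilde\Psi$ is a norm one projection onto $P$. Thus $P$ is amenable.
\end{proof}

When the commutators $[c,y]$ are compact, the hypothesis on $\cC$ and $\cY$ is provided by the \emph{strong condition (AO)} of Houdayer and Isono \cite{HI17}.

\begin{cor}\label{cor.AO}
Every $\sigma$-finite von Neumann algebra with CMAP and the strong condition {\rm(AO)} is quasi-strongly solid. In particular, $\rL(\Gamma)$ is quasi-strongly solid for every countable biexact group $\Gamma$ with CMAP.
\end{cor}

\begin{proof}
Compact operators are negligible, so the first statement follows from Theorem \ref{thm.criterion}. For the second, let $\cC$ be generated by $\lambda(\Gamma)$ and by the functions $f\in\ell^\infty(\Gamma)$ with $f(\,\cdot\,g)-f\in c_0(\Gamma)$ for all $g\in\Gamma$. This algebra commutes with the right regular representation modulo compact operators. It is nuclear because $\Gamma$ is biexact \cite[Chapter 15]{BO08}.
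\end{proof}

The groups in \cite[Theorem 3.8 and Remark 3.10]{BHV18} have CMAP and a proper cocycle into a representation weakly contained in the regular one. They are biexact by \cite[Proposition 2.7]{PV14}, so the corollary applies to them.

\section{Proof of the Main Theorem}

Let $M=\Gamma_q(H_\R,U)\dpr$, acting on $\rL^2(M)=\cF_q(H)$. For a finite dimensional subspace $L\subset H$, put
$$\cC_L={\rm C}^*(1,\ell(L))\qquad\text{and}\qquad\cK_L=\bigcap_{\xi\in L}\ker\ell(\xi)^*.$$

By the first relation in \eqref{eq.CCR}, the map
$$(\xi_1\ot\cdots\ot\xi_m)\ot\eta\mapsto\ell(\xi_1)\cdots\ell(\xi_m)\eta$$
is an isometry $\cF_q(L)\ot\cK_L\to\cF_q(H)$. The orthogonal complement of its range is graded and invariant under $\ell(L)^*$. A nonzero vector of lowest degree in this complement would belong to $\cK_L$, so the complement is zero. We thus have an identification
\begin{equation}\label{eq.wold}
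\cF_q(H)=\cF_q(L)\ot\cK_L,
\end{equation}
under which $\cC_L$ acts on the first factor by the Fock representation.

If $H$ is infinite dimensional, the length projections $F_n$ are not compact for $n \geq 1$. The next lemma shows that they are nevertheless negligible. Related statements about deformations appear in \cite{DP23} and \cite[Theorem B]{Is26}.

\begin{lem}\label{lem.length}
For every $n\geq0$, the projection $F_n$ is negligible.
\end{lem}

\begin{proof}
Let $\xi$ be a diffuse unit vector, with associated $A$ and $\rho$. Put $\chi(x)=\langle(x\ot1)\xi,\xi\rangle$ for $x\in M$, and fix $\eps>0$. We construct finite dimensional subspaces $0=L_0\subset L_1\subset\cdots\subset L_{n+1}$ of $H$. We denote by $\sN_l$ the operator counting the tensor factors that lie in $L_{l+1}\ominus L_l$, and put $\Pi_l=F_n1_{\{0\}}(\sN_l)$. The construction will ensure that
\begin{equation}\label{eq.Pi}
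\|(\Pi_l\ot1)\xi\|\leq2\eps\qquad(0\leq l\leq n).
\end{equation}

Suppose that $L_l$ is given. Let $G$ be the finite rank projection onto $F_n\cF_q(L_l)$. Choose a finite partition of unity $(p_k)$ in $A$ with $\|p_kG\|<\eps$ for all $k$. Since $\chi$ is normal and $G$ has finite rank, Kaplansky's density theorem provides self-adjoint polynomials $x_k$ in the operators $W(\eta)$ such that
$$\|x_kG\|<\eps\qquad\text{and}\qquad\sum_k\chi\bigl((p_k-x_k)^2\bigr)<\eps^2.$$
Take a finite dimensional $L_{l+1}\supset L_l$ such that all $x_k$ belong to $\cC_{L_{l+1}}$.

Consider \eqref{eq.wold} for $L=L_{l+1}$. Each of $\sN$ and $\sN_l$ is the sum of the corresponding counting operators on the two tensor factors, and these are nonnegative. Hence the range of $\Pi_l$ is contained in $F_n\cF_q(L_l)\ot\cK_{L_{l+1}}$. It follows that
$$\|\Pi_lx_k\|=\|x_k\Pi_l\|\leq\|x_kG\|<\eps.$$
With the notation of \eqref{eq.partition}, write $\xi_k=(x_k\ot1)\xi_k+((p_k-x_k)\ot1)\xi_k$. We get
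$$\|(\Pi_l\ot1)\xi_k\|\leq\eps\|\xi_k\|+\chi\bigl((p_k-x_k)^2\bigr)^{1/2}.$$
Taking the $\ell^2$-norm over $k$ and using \eqref{eq.partition} gives \eqref{eq.Pi}.

The operators $\sN,\sN_0,\dots,\sN_n$ commute, have integer spectrum and satisfy $\sum_{l=0}^n\sN_l\leq\sN$. So on each joint eigenspace with $\sN\leq n$, at least one $\sN_l$ vanishes. This means that $F_n\leq\sum_{l=0}^n\Pi_l$. Therefore $\|(F_n\ot1)\xi\|^2\leq4(n+1)\eps^2$. Since $\eps$ is arbitrary, $(F_n\ot1)\xi=0$.
\end{proof}

\begin{proof}[Proof of the main theorem]
The algebra $M$ has CMAP. Let $\cC={\rm C}^*(1,\ell(H))$. It is the closure of the directed union of the algebras $\cC_L$ with $2\leq\dim L<\infty$. These are nuclear by \eqref{eq.wold} and Kuzmin's theorem, so $\cC$ is nuclear. Since $\cC$ contains every $W(\xi)$, the algebra $\cC\cap M$ is $\sigma$-weakly dense in $M$.

Let $\cY\subset M'$ be the unital $*$-algebra generated by the operators $r(I\xi)+r(I\xi)^*$ with $\xi\in K_\R$. Take $y\in\cY$, and let $c$ be a $*$-polynomial in left creation operators. By \eqref{eq.CCR}, the commutator $[c,y]$ is a finite sum of operators $Xq^{\sN}Y$, where $X$ is bounded and $Y$ changes the length by a bounded amount. Hence $[c,y]F_n\to[c,y]$ in norm.

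By Lemma \ref{lem.length}, $[c,y]$ is negligible. By norm density, this remains true for all $c\in\cC$. Theorem \ref{thm.criterion} now shows that $M$ is quasi-strongly solid.
\end{proof}

\section{Further remarks on the Peterson--Thom property}\label{sec.remarks}

Let $M$ be a free Araki--Woods factor of type ${\rm III}$. It is natural to ask whether the main theorem holds for the \emph{one-sided} quasi-normalizer, where only $Qx\subset\sum_jy_jQ$ is required. This is true for the representations covered by \cite{HJKN24}. We leave the general case open.

A positive answer would imply the Peterson--Thom property. Indeed, let $Q_1,Q_2\subset M$ be amenable and let $A\subset Q_1\cap Q_2$ be diffuse, all three being invariant under the modular group of one faithful normal state. Consider
$$Q=A\oplus Q_1\oplus Q_2\subset{\rm M}_3(\C)\ot M\cong M.$$
The matrix units $e_{12}$ and $e_{13}$ are one-sided quasi-normalizers of $Q$. Together with $Q$, they generate ${\rm M}_3(\C)\ot(Q_1\vee Q_2)$.

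One might try to prove the Peterson--Thom property in the continuous core $\cM=M\rtimes_{\sigma^\varphi}\R$, relative to $B=\rL_\varphi(\R)$, where $\varphi$ is the vacuum state. This is the setting in which \cite{BHV18} treats normalizers. The relative statement would say that two amenable subalgebras of a finite corner of $\cM$ generate an amenable algebra, provided that no corner of their intersection embeds into $B$ in the sense of Popa. The following proposition shows that this is false. We write $\Tr$ for the canonical trace on $\cM$ and $\rE_B$ for the trace preserving expectation onto $B$.

\begin{prop}\label{prop.core}
Let $M$ be a free Araki--Woods factor of type ${\rm III_1}$ with separable predual, associated with an almost periodic representation. There are a projection $p\in\cM$ of finite trace, amenable subalgebras $Q_1,Q_2\subset p\cM p$ and a unitary $a\in Q_1\cap Q_2$ such that $Q_1\vee Q_2$ is nonamenable and
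$$\lim_{n\to\infty}\|\rE_B(x^*a^ny)\|_2=0$$
for all $x,y\in p\cM f$ and all projections $f\in B$ of finite trace.
\end{prop}

\begin{proof}
We recall the structure of $M$ from \cite{Sh97,Dy97}. The eigenspaces
$$M_\gamma=\{x \in M \mid\sigma_t^\varphi(x)=\exp(i\gamma t)x \text{ for all } t\}$$
are nonzero for $\gamma$ in a countable dense subgroup $\Sigma\subset\R$, and they span a $\sigma$-weakly dense subalgebra. The centralizer $M_0$ is isomorphic to $\rL(\F_\infty)$. For $\gamma\in\Sigma$ with $\gamma\leq0$, the space $M_\gamma$ contains an isometry whose range has trace $\exp(\gamma)$.

Identify $B=\rL^\infty(\R)$, with trace $\exp(-s)\,ds$. Then $M_\gamma$ implements the translation by $\gamma$, and $D:=B'\cap\cM=M_0\ovt B$. Every $z \in \cM$ has Fourier components $z_\gamma$, $\gamma\in\Sigma$, with $z_\gamma$ in the weakly closed span of $M_\gamma B$.

Choose an increasing family of projections $p_s\in M_0$, $0\leq s\leq1$, with $\varphi(p_s)=\exp(s-1)$. Let $p\in D$ be the corresponding projection, supported on $[0,1]$. The trace on $pB$ is then a multiple of Lebesgue measure.

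Suppose that $Y$ and $Y+\gamma$ are Borel subsets of $[0,1]$, where $\gamma \in \Sigma$ and $\gamma\leq0$. An isometry in $M_\gamma$ conjugates $p1_Y$ to a projection of $D$ with the same center valued trace as $p1_{Y+\gamma}$. These two projections are therefore equivalent in $D$. Consequently, every element $g$ of the full group of the relation $s-s'\in\Sigma$ on $[0,1]$ is implemented by a unitary $u_g\in p\cM p$ that normalizes $pB$.

This relation is ergodic, amenable and measure preserving. By the theorems of Dye and Connes--Feldman--Weiss \cite{CFW81}, we may identify it with the orbit relation of the essentially free action of $G=(\Z/3\Z)\wr\Z$ on $(\Z/3\Z)^\Z$. For $S\subset\Z$, let $B_S\subset pB$ be generated by the coordinates in $S$. Let $v$ implement the shift, so that $vB_Sv^*=B_{S+1}$. Let $u$ implement the addition of $1$ to coordinate $0$. Let $\eps_0$ be a minimal projection of $B_{\{0\}}$, and put $r_i=u^i\eps_0p_0u^{-i}$ for $i=0,1,2$.

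The linear span $N$ of the spaces $u^i(\eps_0p_0M_0p_0)u^{-j}$, $0\leq i,j\leq2$, is a copy of ${\rm M}_3(\C)\ot p_0M_0p_0\cong\rL(\F_\infty)$. It commutes with $B_{\Z\setminus\{0\}}$, and its unit $r=r_0+r_1+r_2$ commutes with $B$. Choose $w_0\in\cU(N)$ such that the partitions $(r_i)$ and $(w_0r_iw_0^*)$ are free in $N$. Put $w=w_0+p-r$ and define
$$a=wv,\qquad Q_1=\bigl(B_{[0,\infty)}\cup\{a,a^*\}\bigr)\dpr,\qquad Q_2=\bigl(B_{(-\infty,-1]}\cup\{a,a^*\}\bigr)\dpr.$$

Since $w$ commutes with $B_{\Z\setminus\{0\}}$, we have $aB_{[0,\infty)}a^*=B_{[1,\infty)}$. So the algebras $a^{-n}B_{[0,\infty)}a^n$ increase and generate an abelian algebra normalized by $a$. Hence $Q_1$ is amenable. Likewise $a^*B_{(-\infty,-1]}a=B_{(-\infty,-2]}$, and $Q_2$ is amenable.

On the other hand, $Q_1\vee Q_2$ contains $B_{\{0\}}$ and $aB_{\{-1\}}a^*=wB_{\{0\}}w^*$. These two algebras commute with $r$. After cutting by $r$, they generate the nonamenable algebra $\rL(\Z/3\Z*\Z/3\Z)$. So $Q_1\vee Q_2$ is nonamenable.

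Finally, $a^n$ is a finite sum of elements of the spaces $pDp\,u_g$, where $g\in G$ has image $n$ in $\Z$. Fix $\gamma\in\Sigma$. Let $Y_n$ be the set of points $s$ such that $g(s)=s+\gamma$ for some such $g$. Then $(a^n)_\gamma=(a^n)_\gamma1_{Y_n}$. By essential freeness, the sets $Y_n$ are disjoint up to null sets. Hence
$$\|(a^n)_\gamma\|_2^2\leq\Tr(p1_{Y_n})\to0.$$
For $x\in M_\alpha$ and $y\in M_\beta$, we have $\rE_B(x^*a^ny)=\rE_B(x^*(a^n)_{\alpha-\beta}\,y)$, which tends to $0$ in $\|\cdot\|_2$. The general case follows by $B$-bimodularity and density.
\end{proof}

\end{document}
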